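\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[S\'ark\"ozy's theorem by counting equations]{S\'ark\"ozy's theorem in function fields\\ by counting equations and unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Green's power-saving bound for S\'ark\"ozy's theorem in $\F_q[T]$, with his constants. Summing the translates of a polynomial function $f$ by $k$th powers lowers its degree by a large amount. Hence the identity $\sum_b f(x+b^k)=0$ can be forced by few linear equations, and so it has a nonzero solution supported on any large set. That set must then contain two elements differing by a $k$th power. The proof needs neither of the two main steps of the earlier proofs: the construction of a low-degree polynomial supported on the $k$th powers, and the Croot--Lev--Pach lemma.
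\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power. Write $P_{q,n}$ for the set of polynomials in $\F_q[T]$ of degree less than $n$, and $D_q(k)$ for the sum of the base-$q$ digits of $k$. We give a new proof of the following theorem of Green \cite[Theorems 1.1 and 1.2]{Green}.

\begin{theorem}[Green]\label{thm:sarkozy}
Let $F\in\F_q[X]$ have degree $k\geq1$ and zero constant term, and suppose that the number of distinct roots of $F$ in $\F_q$ is coprime to $q$. Let $d$ be the largest value of $D_q(j)$ over the monomials $X^j$ occurring in $F$, and put $c=(2k^2d^2\log q)^{-1}$. If $A\subseteq P_{q,n}$ and $|A|>2q^{(1-c)n}$, then two distinct elements of $A$ differ by $F(b)$ for some $b\in\F_q[T]$.
\end{theorem}

For $F=X^k$ we have $d=D_q(k)$, and this is Green's main theorem. In general $d\leq(q-1)(1+\log_qk)$, which gives his Theorem 1.2. As in \cite{Green}, both come from a statement about polynomial maps \cite[Theorem 1.3]{Green}.

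\begin{theorem}[Green]\label{thm:map}
Let $m,n,d$ be positive integers. Let $\Phi\colon\F_q^m\to\F_q^n$ be a map whose coordinates are polynomials of degree at most $d$, and suppose that $N=|\Phi^{-1}(0)|$ is coprime to $q$. If $A\subseteq\F_q^n$ and
\[
|A|>2q^ne^{-m^2/(2nd^2)},
\]
then there are $a\in A$ and $t\in\F_q^m$ with $\Phi(t)\neq0$ and $a+\Phi(t)\in A$.
\end{theorem}

\subsection*{Previous work}
The problem over the integers goes back to Furstenberg \cite{Furstenberg} and S\'ark\"ozy \cite{Sarkozy}. For squares in $\F_q[T]$, L\^e and Liu \cite{LeLiu} obtained the bound $O(q^n(\log n)^7/n)$ by the circle method. Green's proof of Theorem~\ref{thm:map} has two main steps, followed by a standard count of monomials.
\begin{enumerate}
\item[(a)] Using an inversion formula for the coefficients of a function on $\F_q^n$, he constructs a polynomial $P$ of degree at most $(q-1)(n-m/d)$ which is supported on the image of $\Phi$ and has $P(0)\neq0$.
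\item[(b)] He bounds the rank of the matrix $(P(a-a'))_{a,a'\in A}$ by the lemma of Croot, Lev and Pach \cite{CLP}.
\end{enumerate}
Li and Sauermann \cite{LS} carry out (a) by writing down $P$ explicitly and bounding its degree with a weighted grading. They also remove the condition on the roots of $F$, at the cost of replacing the factor $2$ by a constant depending on $q$ and $k$, and they record the optimised exponent of the method. Bienvenu, L\^e and Wathodkar \cite{BLW} observe that a substitution also removes the root condition, and they treat equations in more variables. Both papers use (a) and (b), with slice rank in place of rank in \cite{BLW}. These are the simplest earlier proofs that I know.

\subsection*{What is new}
The proof below replaces both (a) and (b) by one observation: \emph{the operator $f\mapsto\sum_tf(x+\Phi(t))$ lowers degrees by at least $(q-1)m/d$.} This is seen by expanding brackets. After that, the only linear algebra needed is that a homogeneous linear system with more unknowns than equations has a nonzero solution.

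Sections~\ref{sec:proof} and~\ref{sec:deduce} contain the complete proof. Section~\ref{sec:extra}, which is optional, shows that the factor $2$ can be deleted from both theorems. It also shows that if the factor $2$ is kept, then Theorem~\ref{thm:sarkozy} holds with no condition on the roots and no other change. We recover the optimised exponent of \cite{LS}, but do not improve it.

\subsection*{Borrowed ideas}
The vanishing of power sums is the classical mechanism of the Chevalley--Warning theorem, and it also underlies step (a). The use of a degree threshold near the middle comes from \cite{CLP}. Counting linear conditions on functions with prescribed support appears in the work of Ellenberg and Gijswijt \cite{EG} and of Petrov \cite{Petrov}. The use of Hoeffding's inequality \cite{Hoeffding} and the deduction in Section~\ref{sec:deduce} follow Green. Our operator is convolution with the function that Green's $P$ represents, up to a reflection, which explains why the final bounds agree. The saving comes from applying this operator to polynomials, rather than expressing its matrix entries by a polynomial and then decomposing the matrix.

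\section{Proof of Theorem \ref{thm:map}}\label{sec:proof}

Put $E=\{0,1,\dots,q-1\}^n$ and $\delta=(q-1)m/d$. For $\alpha\in E$ write $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ and $|\alpha|=\alpha_1+\dots+\alpha_n$. Call the monomial $x^\alpha$
\[
\text{\emph{high} if }\ |\alpha|\geq\frac{(q-1)n+\delta}{2},
\qquad
\text{\emph{low} if }\ |\alpha|\leq\frac{(q-1)n-\delta}{2}.
\]
By the symmetry $\alpha_i\mapsto q-1-\alpha_i$, there are equally many of each kind, say $H$. We use two standard facts, whose proofs are recalled at the end of the section:
\begin{gather}
\sum_{t\in\F_q^m}g(t)=0\quad\text{for every polynomial $g$ of degree less than $(q-1)m$},\label{eq:sum}\\
H\leq q^ne^{-m^2/(2nd^2)}.\label{eq:tail}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:map}]
By \eqref{eq:tail} we have $|A|>2H$. For a polynomial $f$ with exponents in $E$, define the polynomial
\[
Lf(x)=\sum_{t\in\F_q^m}f(x+\Phi(t)).
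\]

\emph{Step 1: $L$ lowers degrees by at least $\delta$.} Expand $f(x+y)=\sum c_{\beta\gamma}x^\beta y^\gamma$, where $\beta,\gamma\in E$ and $|\beta|+|\gamma|\leq\deg f$. Then
\[
Lf(x)=\sum_{\beta,\gamma}c_{\beta\gamma}\,x^\beta\sum_{t\in\F_q^m}\Phi(t)^\gamma .
\]
The polynomial $\Phi(t)^\gamma$ has degree at most $d|\gamma|$. By \eqref{eq:sum}, only terms with $|\gamma|\geq\delta$ survive, and these have $|\beta|\leq\deg f-\delta$. In particular, if $f$ has no high monomials, then $Lf$ has only low monomials.

\smallskip
\emph{Step 2: solve $Lf=0$.} Take an unknown $u_a\in\F_q$ for each $a\in A$, and let
\[
f(x)=\sum_{a\in A}u_a\prod_{i=1}^n\bigl(1-(x_i-a_i)^{q-1}\bigr).
\]
Thus $f(a)=u_a$ for $a\in A$, and $f$ vanishes on $\F_q^n\setminus A$. Require that the high monomials in $f$ and the low monomials in $Lf$ all have coefficient zero. These are $2H$ homogeneous linear equations in $|A|>2H$ unknowns, so they have a nonzero solution. For this solution, Step 1 gives $Lf=0$.

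\smallskip
\emph{Step 3: evaluate.} Choose $a\in A$ with $f(a)\neq0$. Then
\[
0=Lf(a)=Nf(a)+\sum_{t:\ \Phi(t)\neq0}f(a+\Phi(t)).
\]
Since $Nf(a)\neq0$ in $\F_q$, there is a $t$ with $\Phi(t)\neq0$ and $f(a+\Phi(t))\neq0$. For this $t$ we have $a+\Phi(t)\in A$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sum}]
Each monomial of $g$ has some variable with exponent $j<q-1$. Summing over that variable first, it suffices to check that $\sum_{u\in\F_q}u^j=0$. For $j=0$ the sum is $q=0$. For $0<j<q-1$, let $\xi$ generate $\F_q^\times$. The substitution $u\mapsto\xi u$ shows that the sum is unchanged on multiplication by $\xi^j\neq1$, so it is zero.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tail}]
The real numbers $y_j=2j/(q-1)-1$, for $0\leq j\leq q-1$, lie in $[-1,1]$ and are symmetric about $0$. The monomial $x^\alpha$ is high exactly when $y_{\alpha_1}+\dots+y_{\alpha_n}\geq m/d$. So for $\lambda>0$, using $\cosh v\leq e^{v^2/2}$,
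\[
He^{\lambda m/d}\leq\Bigl(\sum_je^{\lambda y_j}\Bigr)^n=\Bigl(\sum_j\cosh(\lambda y_j)\Bigr)^n\leq q^ne^{n\lambda^2/2}.
\]
Take $\lambda=m/(nd)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sarkozy}}\label{sec:deduce}

Let $m=\lceil n/k\rceil$, so that $k(m-1)<n$. Identifying polynomials with their coefficient vectors, regard $b\mapsto F(b)$ as a map $\Phi$ from $P_{q,m}=\F_q^m$ to $P_{q,n}=\F_q^n$. If $j=\sum_rj_rq^r$ in base $q$, then
\[
b(T)^j=\prod_rb(T^{q^r})^{j_r}.
\]
This is a product of $D_q(j)$ factors, each linear in the coefficients of $b$. Hence the coordinates of $\Phi$ are given by polynomials of degree at most $d$.

If $b$ is nonconstant then so is $F(b)$. Therefore $|\Phi^{-1}(0)|$ is the number of distinct roots of $F$ in $\F_q$, which is coprime to $q$. Finally, $m\geq n/k$ gives
\[
2q^ne^{-m^2/(2nd^2)}\leq2q^ne^{-n/(2k^2d^2)}=2q^{(1-c)n}<|A|,
\]
and Theorem~\ref{thm:map} applies. \qed

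\section{Complements}\label{sec:extra}

Say that $A$ \emph{avoids} a map if no two distinct elements of $A$ differ by a value of that map.

\begin{corollary}\label{cor:two}
Theorems \ref{thm:sarkozy} and \ref{thm:map} remain true if the leading factor $2$ is deleted from the hypothesis on $|A|$.
\end{corollary}

\begin{proof}
We use the tensor power trick. Suppose that $A$ avoids $\Phi$. Then $A^r$ avoids the map $(t^{(1)},\dots,t^{(r)})\mapsto(\Phi(t^{(1)}),\dots,\Phi(t^{(r)}))$ from $\F_q^{rm}$ to $\F_q^{rn}$. This map has degree at most $d$ and has $N^r$ zeros. Theorem~\ref{thm:map} gives $|A|^r\leq2q^{rn}e^{-rm^2/(2nd^2)}$. Taking $r$th roots and letting $r\to\infty$, we get $|A|\leq q^ne^{-m^2/(2nd^2)}$. The deduction in Section~\ref{sec:deduce} is unchanged.
\end{proof}

\begin{corollary}\label{cor:roots}
Theorem \ref{thm:sarkozy}, with the bound $2q^{(1-c)n}$ as stated, holds without the condition on the number of roots of $F$.
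\end{corollary}

\begin{proof}
If $k=1$ the root condition is automatic. If $n\leq k$ then $2q^{(1-c)n}\geq2e^{-1/2}q^n>q^n$, and there is nothing to prove. So let $n>k\geq2$, and suppose that $A$ avoids $F$.

Following \cite{BLW}, restrict the map of Section~\ref{sec:deduce} to those $b$ that are divisible by $T$. The restricted map has $m'=\lceil n/k\rceil-1\geq n/k-1>0$ variables, and its only zero is $b=0$. Moreover
\[
\frac{m'^2}{2nd^2}\geq\frac{n}{2k^2d^2}-\frac1{kd^2}\geq\frac{n}{2k^2d^2}-\frac12 .
\]
Corollary~\ref{cor:two} now gives $|A|\leq e^{1/2}q^{(1-c)n}<2q^{(1-c)n}$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:map} used only that $|A|>2H$. For any $0<z<1$, counting the low monomials gives
\[
H\leq z^{-(q-1)(n-m/d)/2}\,(1+z+\dots+z^{q-1})^n.
\]
Apply this to the restricted map above, with $m'\geq n/k-1$ in place of $m$. For $n>k$, every $A\subseteq P_{q,n}$ avoiding $F$ then satisfies
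\[
|A|\leq2z^{-(q-1)/(2d)}\left(\frac{1+z+\dots+z^{q-1}}{z^{(q-1)(1-1/(kd))/2}}\right)^n,
\]
whatever the number of roots of $F$. Since $d\leq\min\{k,(q-1)(1+\log_qk)\}$, optimising $z$ recovers the theorem of Li and Sauermann \cite[Theorem 1.4]{LS} with their exponent.
\end{remark}

\end{document}
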